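# Almost fair representation in the intersection of two matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aharoni, Berger, Kotlar and Ziv conjectured that every partition of the ground set of two matroids is represented almost fairly by a common independent set. We prove this conjecture. It follows from a sharp rounding theorem: a fractional common independent set of integer size $n$ can be rounded to a common independent set of size at least $n-m+1$ without increasing any of $m$ given nonnegative linear functions. We also determine the optimal constant in a conjecture of Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv, and give a deterministic approximation scheme for matroid intersection with any fixed number of budgets.

## 1. Introduction

All ground sets are finite. For $w\in\mathbb R^E$ and $F\subseteq E$, write $w(F)=\sum_{e\in F}w(e)$. For a matroid $M$ on $E$ with rank function $r$, let
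$$P(M)=\{x\in\mathbb R^E_{\ge0}: x(F)\le r(F)\text{ for all }F\subseteq E\}.$$
If $M$ is loopless, let $\zeta(M)=\max_{F\ne\emptyset}|F|/r(F)$.

### 1.1 The problem and previous results

For one matroid, every partition $E_1,\dots,E_m$ of $E$ has an independent set containing at least $\lfloor |E_i|/\zeta(M)\rfloor$ elements of each part. The following conjecture says that a second matroid costs only one element per part.

**Conjecture A** (Aharoni, Berger, Kotlar, Ziv [3, Conjecture 2.2]). *Let $M_1,M_2$ be loopless matroids on $E$, and let $\zeta=\max(\zeta(M_1),\zeta(M_2))$. For every partition $E_1,\dots,E_m$ of $E$, there is a common independent set $S$ with $|S\cap E_i|\ge\lfloor |E_i|/\zeta\rfloor-1$ for all $i$.*

Such a representation is called *almost fair*. Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv [1] had conjectured it for matchings in $K_{n,n}$, and raised the question for all bipartite graphs and for matroid intersections. They also posed a version for overlapping sets.

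**Conjecture B** ([1, Conjecture 1.15]). *For each $m$ there is a number $c(m)$ with the following property. For every bipartite graph $G$ of maximum degree $\Delta$ and all $E_1,\dots,E_m\subseteq E(G)$, some matching $S$ has $|S|\ge |E(G)|/\Delta-c(m)$ and $|S\cap E_i|\le\lceil |E_i|/\Delta\rceil$ for all $i$.*

They suggested that $c(m)=m/2$ might suffice.

To our knowledge, the best previous results are as follows.

* For general matroids, Conjecture A was proved for two parts, with $1/\zeta$ weakened to $1/\zeta-1/|E|$ [3].
* Almost fair representation was known for paths and cycles with any number of parts, and for $K_{n,n}$ with at most three parts [1].
* With any number of parts, topological Hall-type theorems give about half of each fair share; see [2] and [1, Theorem 1.5].
* For matchings, including non-bipartite ones, rounding under $m$ budgets was known with additive loss $O(m^2)$ [13]. This gives $c(m)=O(m^2)$. Sharper rounding results were known for two colours [22] and three colours [4].

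### 1.2 New results

**Theorem 1 (rounding).** *Let $M_1,M_2$ be matroids on $E$, let $x\in P(M_1)\cap P(M_2)$, and let $\ell_1,\dots,\ell_m\in\mathbb R^E_{\ge0}$ with $m\ge1$. There is a common independent set $S$ such that*
$$|S|\ge\lfloor x(E)\rfloor-m+1\qquad\text{and}\qquad \ell_i(S)\le \ell_i\cdot x\quad(i=1,\dots,m).$$

This is sharp for every $m$, already for bipartite matchings (Section 4).

**Theorem 2 (fair representation).** *Let $x\in P(M_1)\cap P(M_2)$, let $E_1,\dots,E_m$ partition $E$, and fix an index $j$. There is a common independent set $S$ with*
$$|S\cap E_i|\ge\lfloor x(E_i)\rfloor-1\quad\text{for all }i,\qquad |S\cap E_j|\ge\lfloor x(E_j)\rfloor .$$

The constant vector $x\equiv1/\zeta$ lies in both polytopes, so **Conjecture A is true**. In particular, for every partition of the edges of a bipartite multigraph of maximum degree $\Delta$, some matching contains at least $\lfloor|E_i|/\Delta\rfloor-1$ edges of each part. In $K_{n,n}$ this matching extends to a perfect matching.

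Neither the $-1$ nor the floor can be removed. For the $-1$, take a 4-cycle partitioned into its two perfect matchings. For the floor, [1, Remark 1.13] partitions three disjoint 4-cycles into four parts of size three such that no matching meets all the parts. The stronger Conjecture 1.9 of [1], in which only one part loses an element, implies Stein's equi-$n$-square conjecture and is therefore false [18].

**Theorem 3.** *The least constant for which Conjecture B holds is $c(m)=m$.*

**Theorem 4.** *For every fixed $m$, there is a deterministic polynomial-time approximation scheme for maximum-profit matroid intersection under $m$ nonnegative budget constraints. The matroids are given by independence oracles, and the running time is $|E|^{O(m/\varepsilon)}$ times a polynomial in the input size.*

Deterministic schemes were known for one budget [5], and a randomized scheme for any fixed number of budgets [7]. Grandoni and Zenklusen [14, Section 5] asked whether their deterministic technique for matchings extends to matroid intersection.

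In Section 6 we also improve the $O(k^2)$ bound of Hogan, Scott and Tsarev [15] on colour-balanced perfect matchings to $O(k)$.

### 1.3 Method and credit

Our starting point is the rounding method that Santhini, Munagala, Nasre and Sankar [20] developed for school assignment, building on [13, 19]. It has two steps.

1. With $m$ side constraints, a vertex of the linear relaxation has a fractional support with only $O(m)$ independent cycles.
2. The remaining alternating paths and cycles are rounded by "cake frosting". A topological theorem [21] chooses a few places at which to switch between the even and the odd matching, balancing all constraints at once.

Taken in succession, these steps cost $O(m)$ switches on each of $O(m)$ pieces. We carry them out simultaneously. We apply the cycle count to the *dual* solution, for every choice of Lagrange multipliers. For each choice we build a contractible space of frostings that loses one element per independent cycle. A single fixed-point argument then chooses both the multipliers and the frosting.

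On one cycle, our construction is the gasoline argument of Berger, Bonifaci, Grandoni and Schäfer [5]. The fixed-point step follows the pattern of Debreu [8]. Fixed points over welfare weights, combined with generic perturbation, also appear in fair division, for example in the work of Igarashi and Meunier [17].

## 2. Standard tools

**(F1) Matroid intersection** [9, 11]. A point lying in the base polytopes of both $M_1$ and $M_2$ is a convex combination of common bases. If a common base exists, every $c\in\mathbb R^E$ has a *weight splitting* $c=a+b$ with
$$\min_{C\text{ common base}}c(C)=\min_{A\text{ base of }M_1}a(A)+\min_{B\text{ base of }M_2}b(B).$$

**(F2) Minimum bases.** The $w$-minimum bases of a matroid $M$ are exactly the bases of
$$M^w=\bigoplus_t\ \big(M|\{w\le t\}\big)/\{w<t\},$$
where $t$ ranges over the values of $w$. Thus all minimum bases meet a given level set of $w$ in the same number of elements. They can also be *mixed*: if we choose a minimum base $B_L$ for each level set $L$, then $\bigcup_L(B_L\cap L)$ is a minimum base.

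**(F3) Hoffman's bound** [16]. For each matrix $Q$ there is a constant $H$ such that, whenever $\{y:Qy\ge q\}$ is nonempty, its distance from any point $y_0$ is at most $H\|(q-Qy_0)^+\|$.

**(F4) Gluing** [6, Section 7.5]. Let $X=X'\cup X''$ and $Y=Y'\cup Y''$ be finite cell complexes, each written as a union of two subcomplexes. Suppose a continuous map $X\to Y$ restricts to homotopy equivalences $X'\to Y'$, $X''\to Y''$ and $X'\cap X''\to Y'\cap Y''$. Then it is a homotopy equivalence.

**(F5) The Eilenberg–Montgomery theorem** [10]; see also [8]. Let $K$ be a nonempty convex polytope. Let $\Phi$ assign to each $p\in K$ a nonempty contractible set $\Phi(p)\subseteq K$ that is a finite union of polytopes. If $\Phi$ has closed graph, then $p\in\Phi(p)$ for some $p$.

## 3. Proof of Theorem 1

### 3.1 Reductions

**Common bases.** Let $n=\lfloor x(E)\rfloor$. If $n=0$, take $S=\emptyset$. Otherwise, scale $x$ down so that $x(E)=n$, and truncate both matroids to rank $n$. Now $x$ lies in both base polytopes. By (F1), it is a convex combination of common bases.

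**Few cycles.** For partitions $\Pi,\Pi'$ of $E$, define a bipartite multigraph $\Gamma(\Pi,\Pi')$. Its left vertices are the blocks of $\Pi$, and its right vertices are the blocks of $\Pi'$. Each $e\in E$ is an edge joining the two blocks that contain it.

The *cycle rank* of a multigraph is its number of edges, minus its number of vertices, plus its number of components. Adding an edge increases the cycle rank by one if the ends of the edge were already connected, and otherwise leaves it unchanged.

Let $V(\Pi,\Pi')\subseteq\mathbb R^E$ consist of the sums $a+b$ with $a$ constant on each block of $\Pi$ and $b$ constant on each block of $\Pi'$. This is the row space of the incidence matrix of $\Gamma(\Pi,\Pi')$. The graph is bipartite, so the dimension of this space is the number of vertices minus the number of components. Its codimension is therefore the cycle rank.

Call $(\ell_1,\dots,\ell_m)$ *generic* if the $\ell_i$ are linearly independent modulo every space $V(\Pi,\Pi')$ of codimension at least $m$. The nongeneric tuples lie in a finite union of proper algebraic sets, so every nonnegative tuple is a limit of nonnegative generic tuples. If the theorem holds along such a sequence, then one set $S$ works infinitely often, and that set also works in the limit. We may therefore assume that our tuple is generic.

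Let $\Lambda=\{\lambda\in\mathbb R^m_{\ge0}:\sum_i\lambda_i=1\}$, and put
$$c_\lambda=\sum_i\lambda_i\ell_i\ge0,\qquad \mathrm{opt}(\lambda)=\min_{C\text{ common base}}c_\lambda(C)\le c_\lambda\cdot x .$$
Genericity gives the following property.

> $(\ast)$ If $\lambda\in\Lambda$ and $c_\lambda=a+b$, then the graph formed from the level-set partitions of $a$ and $b$ has cycle rank at most $m-1$.

**Lemma 5.** *Weight splittings $c_\lambda=a_\lambda+b_\lambda$ can be chosen continuously in $\lambda$.*

*Proof.* The possible vectors $a$ form the polyhedron
$$D(\lambda)=\{a:\ a(A)-a(B)\ge \mathrm{opt}(\lambda)-c_\lambda(B)\text{ for all bases }A\text{ of }M_1,\ B\text{ of }M_2\}.$$
It is nonempty by (F1). Its constraint matrix is fixed, and its right-hand side is continuous in $\lambda$. Let $a_\lambda$ be its unique point of least Euclidean norm.

Suppose $\lambda_t\to\lambda$. By (F3), there are points of $D(\lambda_t)$ converging to $a_\lambda$. Hence $\limsup\|a_{\lambda_t}\|\le\|a_\lambda\|$. Every limit point of $(a_{\lambda_t})$ lies in $D(\lambda)$, and so equals $a_\lambda$. Thus $a_{\lambda_t}\to a_\lambda$. ∎

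### 3.2 The space of frostings

Fix $\lambda$, and write $a,b,c$ for $a_\lambda,b_\lambda,c_\lambda$. Let $\mathcal A$ be the family of $a$-minimum bases of $M_1$, and $\mathcal B$ the family of $b$-minimum bases of $M_2$. Every $c$-minimum common base belongs to both families. Thus
$$\mathcal A\cap\mathcal B\neq\emptyset,\qquad a(A)+b(B)=\mathrm{opt}(\lambda)\quad\text{for all }A\in\mathcal A,\ B\in\mathcal B.\tag{1}$$

Let $\alpha_1>\dots>\alpha_s$ be the values of $a$, with level sets $L_1,\dots,L_s$. Put $U_j=L_1\cup\dots\cup L_j$ and $U_0=\emptyset$.

Let $\Gamma$ be the graph in $(\ast)$. Its left vertices are the $L_j$, and its right vertices are the level sets of $b$. For $F\subseteq E$, let $\gamma(F)$ be the cycle rank of the spanning subgraph with edge set $F$. Define
$$\kappa_j=\gamma(E\setminus U_{j-1})-\gamma(E\setminus U_j).$$
By $(\ast)$,
$$\kappa_1+\dots+\kappa_s=\gamma(E)\le m-1.\tag{2}$$

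For $T\subseteq E$, make two definitions.

* $T$ is **$j$-extendable** if there are $A\in\mathcal A$ and $B\in\mathcal B$ with $(T\cap U_j)\cup(A\setminus U_j)\subseteq B$.
* $T$ is **$j$-full** if there is $A\in\mathcal A$ with $|(A\cap L_j)\setminus T|\le\kappa_j$.

The first property depends only on $T\cap U_j$ and passes to subsets. The second depends only on $T\cap L_j$ and passes to supersets. By (1), every set is $0$-extendable.

For a vector $z$, write $\operatorname{supp}z=\{e:z(e)>0\}$ and $\operatorname{one}z=\{e:z(e)=1\}$. The *space of frostings* is
$$X(\lambda)=\{z\in[0,1]^E:\ \operatorname{supp}z\text{ is $j$-extendable and }\operatorname{one}z\text{ is $j$-full, for all }1\le j\le s\}.$$
The sets $\operatorname{supp}z$ and $\operatorname{one}z$ are constant on the relative interior of each face of the cube. On passing to a subface, the first shrinks and the second grows. Hence $X(\lambda)$ is a union of closed faces of the cube.

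*Example.* Consider the perfect matchings of an even cycle, and suppose $\Gamma$ is that cycle. Then $\kappa_1=1$ and all other $\kappa_j$ vanish. The space $X(\lambda)$ is a path between the two perfect matchings. It opens the cycle at the left vertex with the largest value of $a$, and slides a switch between even and odd edges once around the cycle.

We now prove four properties of $X(\lambda)$.

**Lemma 6 (size).** *If $z\in X(\lambda)$, then $\operatorname{one}z$ contains a common independent set of size at least $n-m+1$.*

*Proof.* By (F2), we can mix the witnesses of fullness into a single $A\in\mathcal A$ with $|(A\cap L_j)\setminus\operatorname{one}z|\le\kappa_j$ for all $j$. The set $S=A\cap\operatorname{one}z$ is independent in $M_1$, and $|S|\ge n-m+1$ by (2). Since $\operatorname{supp}z$ is $s$-extendable, it lies in a base of $M_2$. So $S$ is also independent in $M_2$. ∎

**Lemma 7 (cost).** *If $z\in X(\lambda)$, then $c\cdot z\le\mathrm{opt}(\lambda)$.*

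*Proof.* The set $T=\operatorname{supp}z$ is $s$-extendable, so it is independent in $M_2^b$. Extend it greedily to a base $B$ of $M_2^b$, scanning first $L_s$, then $L_{s-1}$, and so on. Then $B\in\mathcal B$.

Fix $1\le j<s$. Just after $E\setminus U_j$ has been scanned, the current set $I$ is a maximal $M_2^b$-independent subset of $T\cup(E\setminus U_j)$, and $I\cap U_j=T\cap U_j$. By $j$-extendability, there is $A\in\mathcal A$ such that $(T\cap U_j)\cup(A\setminus U_j)$ is an independent subset of the same set. Hence
$$|B\setminus U_j|\ge|I\setminus U_j|\ge|A\setminus U_j|.$$
As $|A|=|B|=n$, we get $|B\cap U_j|\le|A\cap U_j|$. By (F2), the right side is the same for all $A\in\mathcal A$.

Therefore, for any $A\in\mathcal A$,
$$a(B)=n\alpha_s+\sum_{j<s}(\alpha_j-\alpha_{j+1})\,|B\cap U_j|\le a(A).$$
Using $c\ge0$ and (1), we conclude that
$$c\cdot z\le c(B)=a(B)+b(B)\le a(A)+b(B)=\mathrm{opt}(\lambda).\qquad∎$$

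**Lemma 8 (contractibility).** *$X(\lambda)$ is nonempty and contractible.*

*Proof.* Let $X_j$ be the set of $y\in[0,1]^{U_j}$ such that $\operatorname{supp}y$ is $i$-extendable and $\operatorname{one}y$ is $i$-full for all $1\le i\le j$. Each $X_j$ is a union of closed faces of a cube, $X_0$ is a point, and $X_s=X(\lambda)$. It suffices to show that each coordinate projection $\pi:X_j\to X_{j-1}$ is a homotopy equivalence.

Let $y\in X_{j-1}$ and $T=\operatorname{supp}y$. The fibre over $y$ depends only on $T$. It is
$$F_T=\{u\in[0,1]^{L_j}:\ T\cup\operatorname{supp}u\text{ is $j$-extendable and }\operatorname{one}u\text{ is $j$-full}\}.$$

*Step 1: a point of $F_T$.* Since $T$ is $(j-1)$-extendable, we can fix $A\in\mathcal A$ and $B\in\mathcal B$ with
$$T\cup(A\cap L_j)\cup(A\setminus U_j)\subseteq B.\tag{3}$$
Let $\Gamma_j$ be the spanning subgraph of $\Gamma$ with edge set $E\setminus U_j$. Partition $L_j$ into *classes*: two elements are in the same class if their right endpoints lie in the same component of $\Gamma_j$.

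The left vertex $L_j$ is isolated in $\Gamma_j$. When its edges are added one at a time, the first edge of each class joins two components, and every other edge closes a cycle. Thus
$$\kappa_j=\sum_{\text{classes }K}(|K|-1).$$
Let $W$ be the union of the classes that are contained in $A$. Every other class $K$ has $|K\cap A|\le|K|-1$. Hence $|(A\cap L_j)\setminus W|\le\kappa_j$, and so
$$\text{every set containing $W$ is $j$-full.}\tag{4}$$
By (3), $T\cup W$ is $j$-extendable. Therefore $\mathbf 1_W\in F_T$.

*Step 2: if $R\subseteq L_j$ and $T\cup R$ is $j$-extendable, then so is $T\cup R\cup W$.* Choose $A'\in\mathcal A$ and $B'\in\mathcal B$ with
$$T\cup R\cup(A'\setminus U_j)\subseteq B'.\tag{5}$$
Let $Z$ be the union of the vertex sets of those components of $\Gamma_j$ that correspond to the classes in $W$. An element of $L_j$ has its right endpoint in $Z$ exactly when it belongs to $W$.

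Let $A''$ agree with $A$ on the left vertices in $Z$, and with $A'$ on the other left vertices. Let $B''$ agree with $B$ on the right vertices in $Z$, and with $B'$ on the other right vertices. These vertices are level sets of $a$ and $b$ respectively, so (F2) gives $A''\in\mathcal A$ and $B''\in\mathcal B$.

We check that each $e\in T\cup R\cup W\cup(A''\setminus U_j)$ lies in $B''$.

* If $e\in T$, then $e\in B\cap B'$.
* If $e\in W$, its right endpoint is in $Z$, and $e\in B$ by (3).
* If $e\in R\setminus W$, its right endpoint is outside $Z$, and $e\in B'$ by (5).
* If $e\in A''\setminus U_j$, then $e$ is an edge of $\Gamma_j$, so either both or neither of its endpoints lie in $Z$. In the first case $e\in A\setminus U_j\subseteq B$. In the second case $e\in A'\setminus U_j\subseteq B'$.

In every case $e\in B''$, as required.

*Step 3: $F_T$ is contractible.* Given $u\in F_T$, first raise all coordinates in $W$ linearly to $1$. Extendability is preserved by Step 2, and fullness is preserved because $\operatorname{one}u$ can only grow. Then lower all coordinates outside $W$ linearly to $0$. The support can only shrink, and fullness holds by (4). This contracts $F_T$ to $\mathbf 1_W$.

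*Step 4: gluing.* We show that $\pi^{-1}(Y)\to Y$ is a homotopy equivalence for every subcomplex $Y$ of $X_{j-1}$. We use induction on the number of faces, the empty case being trivial.

Let $\sigma$ be a maximal face of $Y$. Let $T$ be the support of the points in its relative interior, and let $Y'$ be $Y$ with that relative interior removed. Since $X_j$ is closed, it contains $\sigma\times F_T$. Hence
$$\pi^{-1}(Y)=\pi^{-1}(Y')\cup(\sigma\times F_T),\qquad \pi^{-1}(Y')\cap(\sigma\times F_T)=\partial\sigma\times F_T .$$
The map $\pi^{-1}(Y')\to Y'$ is a homotopy equivalence by induction. The projections $\sigma\times F_T\to\sigma$ and $\partial\sigma\times F_T\to\partial\sigma$ are homotopy equivalences by Step 3. Now apply (F4). ∎

**Lemma 9 (semicontinuity).** *For all $\lambda'$ sufficiently close to $\lambda$, we have $X(\lambda')\subseteq X(\lambda)$.*

*Proof.* Use primes for the objects associated with $\lambda'$. By Lemma 5, if $\lambda'$ is close enough to $\lambda$, then:

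* every strict inequality between two coordinates of $a$ also holds for $a'$, and likewise for $b$ and $b'$;
* $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$.

So the level partitions of $a',b'$ refine those of $a,b$, and $\Gamma$ is obtained from $\Gamma'$ by identifying vertices. Moreover, there are indices $0=i_0<i_1<\dots<i_s$ with $U_j=U'_{i_j}$.

Let $z\in X(\lambda')$ and fix $j$. The witnesses that $\operatorname{supp}z$ is $i_j$-extendable for $\lambda'$ also show that it is $j$-extendable for $\lambda$.

For fullness, mix the witnesses for the levels $L'_i$ with $i_{j-1}<i\le i_j$. This gives $A\in\mathcal A'\subseteq\mathcal A$ with
$$|(A\cap L_j)\setminus\operatorname{one}z|\le\sum_{i_{j-1}<i\le i_j}\kappa'_i=\gamma'(E\setminus U_{j-1})-\gamma'(E\setminus U_j).$$
Add the edges of $L_j$ to $E\setminus U_j$ in a fixed order. The right side counts the edges whose ends are already connected when they are added in $\Gamma'$. The ends of each such edge are also already connected when it is added in $\Gamma$. So the right side is at most $\kappa_j$, and $\operatorname{one}z$ is $j$-full for $\lambda$. ∎

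### 3.3 The fixed point

For $z\in[0,1]^E$, let $G(z)$ be the set of $\mu\in\Lambda$ maximizing $c_\mu\cdot(z-x)$. This is a nonempty face of $\Lambda$, and $G$ has closed graph. By Lemma 9 and the closedness of each $X(\lambda)$, the map $X$ also has closed graph.

By Lemma 8, we can apply (F5) on $\Lambda\times[0,1]^E$ to
$$\Phi(\lambda,z)=G(z)\times X(\lambda).$$
We obtain $(\lambda,z)$ with $\lambda\in G(z)$ and $z\in X(\lambda)$. For each $i$, the definition of $G$ and Lemma 7 give
$$\ell_i\cdot(z-x)\le c_\lambda\cdot(z-x)\le\mathrm{opt}(\lambda)-c_\lambda\cdot x\le0 .$$
By Lemma 6, there is a common independent set $S\subseteq\operatorname{one}z$ with $|S|\ge n-m+1$. Since $\ell_i\ge0$, we have $\ell_i(S)\le\ell_i\cdot z\le\ell_i\cdot x$. This proves Theorem 1. ∎

## 4. Fair representation and sharpness

**Proof of Theorem 2.** Let $q_i=\lfloor x(E_i)\rfloor$. Decrease $x$ so that $x(E_i)=q_i$ for all $i$. Delete every part with $i\ne j$ and $q_i=0$, since nothing is required of it. Let $m$ now denote the number of remaining parts, and let $n=\sum_iq_i$.

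Add a new element $e_0$ as a coloop of both matroids. Choose $0<\delta<1$ with $\delta n(q_j+1)<1$, and set
$$x'=(1-\delta)x+\delta n\,\mathbf 1_{e_0}.$$
This vector lies in both matroid polytopes, and its coordinates sum to $n$. Define
$$\ell_i=\mathbf 1_{E_i}\quad(i\ne j),\qquad \ell_j=\mathbf 1_{E_j}+(q_j+1)\mathbf 1_{e_0}.$$
Then $\ell_i\cdot x'<q_i$ for $i\ne j$, and $\ell_j\cdot x'<q_j+1$.

The set $S$ given by Theorem 1 therefore avoids $e_0$ and satisfies
$$|S\cap E_i|\le q_i-1\quad(i\neq j),\qquad |S\cap E_j|\le q_j .$$
These upper bounds sum to $n-m+1$, while $|S|\ge n-m+1$. So all of them hold with equality. ∎

**Proof of Theorem 3.** The matchings of a bipartite graph are the common independent sets of two partition matroids. Apply Theorem 1 with $x\equiv1/\Delta$ and $\ell_i=\mathbf 1_{E_i}$. This gives a matching with $|S|>|E(G)|/\Delta-m$ and $|S\cap E_i|\le\lfloor|E_i|/\Delta\rfloor$ for all $i$. So $c(m)=m$ suffices.

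For the lower bound, let $\Delta\ge2$ and take $\Delta$ disjoint copies of $K_{\Delta,\Delta}$. From copy $t$, delete one edge $u_tv_t$, where $u_t$ is on the left. Add the *links* $v_tu_{t+1}$ for $1\le t<\Delta$. The resulting simple bipartite graph $H$ has maximum degree $\Delta$, $2\Delta^2$ vertices and $\Delta^3-1$ edges.

Each link is a bridge with an even number of vertices on each side, so no perfect matching uses a link. Let $F$ be the set of non-link edges at $u_1,\dots,u_\Delta$. Then $|F|/\Delta=\Delta-1$, but every perfect matching contains $\Delta$ edges of $F$.

Let $G$ consist of $m$ disjoint copies of $H$, and let $E_i$ be the set $F$ in the $i$-th copy. A matching that obeys the upper bounds of Conjecture B is perfect on none of the copies. Its size is therefore at most
$$m(\Delta^2-1)=|E(G)|/\Delta-m(1-1/\Delta).$$
Letting $\Delta\to\infty$ gives $c(m)\ge m$. ∎

**Sharpness of Theorem 1.** For $m=1$, take $\ell_1\equiv1$. For $m\ge2$, take $m-1$ disjoint 4-cycles, the $i$-th having perfect matchings $P_i$ and $Q_i$. Let $x=1-\delta$ on each $P_i$ and $x=\delta$ on each $Q_i$, where $0<2\delta(m-1)<1$. Let $\ell_i=\mathbf 1_{P_i}$ for $i<m$, and let $\ell_m$ be the indicator of $\bigcup_iQ_i$.

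A matching within these budgets uses no edge of any $Q_i$ and at most one edge of each $P_i$. Its size is at most $m-1=x(E)-m+1$.

## 5. A deterministic approximation scheme

The proof of Theorem 1 is topological, but the set it promises can be found by a bounded search. We use the standard fact that linear programs over matroid polytopes, with additional explicit constraints, can be solved in deterministic oracle-polynomial time [12].

**Lemma 10.** *For rational data, a set $S$ as in Theorem 1 can be found deterministically in time $|E|^{O(m)}$ times a polynomial in the input size.*

*Proof.* Scale and truncate as in Section 3.1. Compute a vertex $x^*$ of the polytope of vectors $y$ that lie in both base polytopes and satisfy $\ell_i\cdot y\le\ell_i\cdot x$ for all $i$.

For $t=1,2$, let $F_t$ be the smallest face of the base polytope of $M_t$ containing $x^*$. Let $V_t$ be the linear space parallel to $F_t$. The edges of a base polytope are parallel to vectors $\mathbf 1_e-\mathbf 1_f$, so $V_t$ is spanned by the vectors of this form that it contains. A vector $v$ lies in $V_t$ exactly when $x^*\pm\eta v$ both lie in the base polytope for some $\eta>0$. Thus $V_t$ can be computed by linear programming.

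Since $x^*$ is a vertex, no nonzero vector in $V_1\cap V_2$ is orthogonal to all the $\ell_i$. Hence $\dim(V_1\cap V_2)\le m$.

By (F2), each $F_t$ is the base polytope of a matroid whose bases are bases of $M_t$. Apply Theorem 1 to these two matroids and $x^*$. It gives a set $S$ with the required properties. Extending $S$ to a base of each of the two matroids gives sets $D_1,D_2$ of size at most $m-1$ with
$$\mathbf 1_S+\mathbf 1_{D_t}\in x^*+V_t\qquad(t=1,2).\tag{6}$$

Enumerate all pairs $D_1,D_2$ of sets of size at most $m-1$. For each pair, (6) confines $\mathbf 1_S$ to an affine space that is empty or has dimension at most $m$. Gaussian elimination finds at most $m$ coordinates that parametrize this space. Try all their $0/1$ values, and test each resulting vector against the conclusion of Theorem 1. One of these trials succeeds. ∎

**Lemma 11.** *Let $x,\ell_1,\dots,\ell_m$ be as in Theorem 1, and let $p\in[0,p_{\max}]^E$. There is a common independent set $S$ with $\ell_i(S)\le\ell_i\cdot x$ for all $i$ and*
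$$p(S)\ge p\cdot x-m\,p_{\max}.$$
*For rational data, it can be found within the time bound of Lemma 10.*

*Proof.* By adding a common coloop of zero profit and zero costs, with a suitable $x$-value, we may assume that $n=x(E)$ is an integer. Apply Theorem 1, or Lemma 10, with the extra function $\ell_0(e)=p_{\max}-p(e)$. Then $|S|\ge n-m$, and
$$p(S)=p_{\max}|S|-\ell_0(S)\ge p_{\max}(n-m)-(p_{\max}n-p\cdot x)=p\cdot x-m\,p_{\max}.$$
Finally, discard the added element. ∎

**Proof of Theorem 4.** We use the standard guessing step. Let $0<\varepsilon\le1$ and $h=\lceil m/\varepsilon\rceil$. Record every feasible set of size at most $h$.

For each feasible set $H$ of size exactly $h$, contract $H$ in both matroids and subtract its costs from the budgets. Delete all remaining elements whose profit exceeds $\min_{e\in H}p(e)$. Solve the linear relaxation of this residual problem, round its solution to a set $S$ by Lemma 11, and record $H\cup S$. Return the most profitable recorded set.

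If an optimal solution has at most $h$ elements, it is recorded. Otherwise, consider the iteration in which $H$ consists of its $h$ most profitable elements. The residual relaxation has value at least $\mathrm{OPT}-p(H)$. Rounding loses at most $m\,p(H)/h\le\varepsilon\,\mathrm{OPT}$. ∎

## 6. Two further consequences

### Colour-balanced perfect matchings

Hogan, Scott and Tsarev [15, Theorem 1.9] proved the following statement with error $O(k^2)$.

**Corollary 12.** *Let $E=E(K_{n,n})$, and let $h:E\to\mathbb R^k$ satisfy $\|h(e)\|_1\le1$ for all $e$. Some perfect matching $M$ satisfies*
$$\|h(M)-h(E)/n\|_1\le4k.$$

*Proof.* Apply Theorem 1 to $x\equiv1/n$ and $2k+1$ functions: the positive and negative parts of the coordinates of $h$, and $1-\|h(e)\|_1$. This gives a matching $S$ with $|S|\ge n-2k$.

The functions sum to $1$ on each edge. Hence the nonnegative deficits $\ell_i\cdot x-\ell_i(S)$ sum to $n-|S|\le2k$. It follows that $\|h(S)-h(E)/n\|_1\le2k$. Completing $S$ to a perfect matching adds at most $2k$ edges. ∎

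The linear order is optimal for vector labels. Take $n=2k$. For each $i\le k$, label $k$ edges at the $i$-th left vertex with the $i$-th unit vector, and label all remaining edges zero. Every coordinate of $h(E)/n$ is $1/2$, so every perfect matching has error at least $k/2$.

For such a labelling of $K_{2n}$, [15, Section 3.1] finds a subgraph $K_{n,n}$ with
$$\big\|h(E(K_{n,n}))/n-h(E(K_{2n}))/(2n-1)\big\|_1=O(\sqrt k).$$
So Corollary 12 also improves their bound for perfect matchings of $K_{2n}$ from $O(k^2)$ to $O(k)$.

### School assignment

In [20], students with individual utilities are assigned to schools with integer capacities, and there are $g$ possibly overlapping groups of students. That paper rounds a fractional assignment without decreasing any group's utility by adding $O(g^2)$ seats in total. It asks whether $O(g)$ seats suffice.

**Corollary 13.** *Adding $g-1$ seats in total suffices.*

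*Proof.* Use the two partition matroids given by the students and by the school capacities. Let $u_i^*$ be the largest utility available to student $i$. For each group, give the edge $(i,j)$ cost $u_i^*-u_{ij}$ if $i$ belongs to the group, and cost zero otherwise.

Theorem 1 assigns all but at most $g-1$ students within the capacities, without increasing any group's cost. Send each remaining student to a favourite school, at zero cost. In any complete assignment, fractional or integral, a group's utility equals the sum of its members' values $u_i^*$ minus its cost. So no group's utility decreases. ∎

## References

Statement numbers for [1], [3] and [15] refer to the arXiv versions.

[1] R. Aharoni, N. Alon, E. Berger, M. Chudnovsky, D. Kotlar, M. Loebl, R. Ziv. Fair representation by independent sets. In *A Journey Through Discrete Mathematics*, Springer, 2017. arXiv:1611.03196.

[2] R. Aharoni, E. Berger. The intersection of a matroid and a simplicial complex. *Trans. Amer. Math. Soc.* 358 (2006).

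[3] R. Aharoni, E. Berger, D. Kotlar, R. Ziv. Fair representation in the intersection of two matroids. *Electron. J. Combin.* 24(4) (2017), P4.10. arXiv:1612.07652.

[4] M. Aprile, M. Di Summa. The red-blue-yellow matching problem. arXiv:2603.18754, 2026.

[5] A. Berger, V. Bonifaci, F. Grandoni, G. Schäfer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. *Math. Program.* 128 (2011).

[6] R. Brown. *Topology and Groupoids*. 2006.

[7] C. Chekuri, J. Vondrák, R. Zenklusen. Multi-budgeted matchings and matroid intersection via dependent rounding. *SODA* 2011.

[8] G. Debreu. A social equilibrium existence theorem. *Proc. Natl. Acad. Sci. USA* 38 (1952).

[9] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and their Applications*, 1970.

[10] S. Eilenberg, D. Montgomery. Fixed point theorems for multi-valued transformations. *Amer. J. Math.* 68 (1946).

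[11] A. Frank. A weighted matroid intersection algorithm. *J. Algorithms* 2 (1981).

[12] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[13] F. Grandoni, R. Ravi, M. Singh, R. Zenklusen. New approaches to multi-objective optimization. *Math. Program.* 146 (2014).

[14] F. Grandoni, R. Zenklusen. Optimization with more than one budget. arXiv:1002.2147, 2010.

[15] E. Hogan, A. Scott, D. Tsarev. Colour-balanced subgraphs. arXiv:2604.09449, 2026.

[16] A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49 (1952).

[17] A. Igarashi, F. Meunier. Fair and efficient allocation of indivisible items under category constraints. Preprint, 2025.

[18] A. Pokrovskiy, B. Sudakov. A counterexample to Stein's equi-$n$-square conjecture. *Proc. Amer. Math. Soc.* 147 (2019).

[19] A. Procaccia, I. Robinson, J. Tucker-Foltz. School redistricting: wiping unfairness off the map. *SODA* 2024.

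[20] Santhini K. A., K. Munagala, M. Nasre, G. S. Sankar. Group fairness and multi-criteria optimization in school assignment. arXiv:2403.15623, 2024.

[21] W. Stromquist, D. R. Woodall. Sets on which several measures agree. *J. Math. Anal. Appl.* 108 (1985).

[22] R. Yuster. Almost exact matchings. *Algorithmica* 63 (2012).
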